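\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eproof}{{\mbox{\ }~\hfill\mbox{\large $\Box$}\par\vskip 10pt}}
\newcommand{\pf}{\noindent{\bf Proof}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\avg}{\operatorname{avg}}

\title{Unique continuation and its failure for the Lam\'e system with Sobolev coefficients}
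\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponents $1<p\le\infty$ for which a shear modulus in $W^{1,p}$ guarantees unique continuation for isotropic elasticity. In dimension $n\ge3$ only $p=\infty$ does. We construct a nearly constant shear modulus that lies in $W^{1,p}_{loc}$ for all finite $p$, together with a nontrivial solution vanishing in a half-space. In the plane every $p>1$ does, even if the other Lam\'e coefficient is only bounded. For $p>2$ we also prove an optimal three-ball inequality in the plane, and hence strong unique continuation.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge2$, be open and connected, and let $\lambda,\mu$ be real measurable functions with
\begin{equation}\label{ell}
\mu\ge c_0>0,\qquad \lambda+2\mu\ge c_0,\qquad |\lambda|+|\mu|\le M_0\quad\text{in }\Omega.
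\end{equation}
We consider real weak solutions $u\in H^1_{loc}(\Omega)$ of the Lam\'e system
\begin{equation}\label{lame}
\div\big(\mu(\nabla u+(\nabla u)^t)\big)+\nabla(\lambda\div u)=0 .
\end{equation}
The unique continuation property (UCP) says that only the zero solution vanishes on a nonempty open set. The strong property (SUCP) says that only the zero solution vanishes to infinite order at a point.

Dehman and Robbiano \cite{DR} proved the UCP for smooth coefficients, and Alessandrini and Morassi \cite{AM} proved the SUCP for $C^{1,1}$ coefficients. The Lipschitz case was settled in the plane by Lin and Wang \cite{LW}, and in all dimensions by Lin, Nakamura and Wang \cite{LNW} through an optimal three-ball inequality. It is enough that $\mu$ be Lipschitz and $\lambda$ bounded \cite{Es,LNUW}, and doubling inequalities hold in that class \cite{KLW}. For $\mu$ with unbounded gradient, the closest results are two planar ones of Davey, Lin and Wang. In \cite{DLW2} they obtain the SUCP for $\mu\in W^{2,s}$ with $s>4/3$, a class contained in $W^{1,4}_{loc}$. In \cite{DLW1} they prove a Liouville theorem when $\|\nabla\mu\|_{L^2}$ is small, and deduce a weak continuation result under a smallness assumption in $W^{1,2}$.

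The usual evidence that Lipschitz continuity is needed comes from the examples of Pli\'s, Miller and Mandache \cite{Pl,Mi,Ma}. These concern scalar equations with anisotropic H\"older coefficients, and do not decide the question for isotropic media. Indeed, by Wolff's theorem \cite{Wo}, the scalar equation $\div(\mu\nabla u)=0$ has the UCP as soon as $\mu\in W^{1,n}$. Scaling suggests the same threshold $p=n$ for \eqref{lame}. We show that this prediction is wrong in every dimension: it is too optimistic for $n\ge3$ and too pessimistic for $n=2$.

Our counterexample shares with \cite{Pl,Mi,Ma} a sequence of layers in which a decaying wave is exchanged for one of higher frequency. The exchange uses the double characteristic root of \eqref{lame}. An oscillation of $\mu$ of size $\delta^2$ splits this root by an amount of order $\delta$, so that a wave can be made to decay more slowly than a wave of slightly lower frequency. In three dimensions the oscillation can be confined to thin sheets along which the amplified wave travels, and it is then small in every $W^{1,p}$. The use of concentrated trigonometric kernels recalls intermittency in convex integration \cite{BV}. The errors in three equations must be removed with the single function $\mu$. For this we combine algebraic solvability, in the spirit of \cite{Gr,CL}, with the source term method of control theory \cite{LTT}.

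In the plane we start from a Cauchy--Riemann form of the system, as in \cite{Es,DLW1}. Like Wolff \cite{Wo}, we use many weights at once. Ours form an $N$-dimensional space of holomorphic functions, and in place of a Carleman estimate we compute the determinant of $z\,d/dz$ on this space in two ways.

The main results follow. We write $B_r$ for the ball of radius $r$ centered at $0$.

\begin{theorem}\label{thm1}
Let $n\ge3$, and let $\lambda_0,\mu_0$ be constants with $\mu_0>0$, $\lambda_0+2\mu_0>0$ and $\lambda_0+\mu_0\ne0$. There are a continuous function $\mu$ on $\R^n$ and a nontrivial $u\in H^1_{loc}(\R^n)$ such that
\begin{itemize}
\item[\rm(i)] $\mu\in W^{1,p}_{loc}(\R^n)$ for every $p<\infty$, $\mu$ is smooth in $\{x_3\neq0\}$, and $\mu=\mu_0$ outside $\{-1<x_3<0\}$;
\item[\rm(ii)] $u$ solves \eqref{lame} in $\R^n$ with $\lambda\equiv\lambda_0$, and $u=0$ in $\{x_3>0\}$.
\end{itemize}
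Given $p<\infty$ and $\varepsilon>0$, one can arrange that $\|\mu-\mu_0\|_{L^\infty}+\|\nabla\mu\|_{L^p(Q)}<\varepsilon$ for every unit cube $Q$.
\end{theorem}

\begin{remark}
Thus, for $n\ge3$, the Lipschitz hypothesis on $\mu$ in {\rm\cite{LNW,LNUW,KLW}} cannot be relaxed to $W^{1,p}$ for any finite $p$. The next theorem shows that no strongly convex planar example has this regularity.
\end{remark}

\begin{theorem}\label{thm2}
Let $n=2$. Assume \eqref{ell} and the strong convexity condition $\lambda+\mu\ge c_0$. If $\mu\in W^{1,p}_{loc}(\Omega)$ for some $p>1$, then \eqref{lame} has the UCP.
\end{theorem}

\begin{theorem}\label{thm3}
Let $n=2$ and $p>2$. Assume \eqref{ell} and $\|\nabla\mu\|_{L^p(\Omega)}\le M_0$. There are an absolute constant $\kappa>2$ and constants $R_0,C>0$, depending only on $p,c_0,M_0$, such that if $0<r\le R\le R_0$ and $\overline{B_{\kappa R}}\subset\Omega$, then every solution of \eqref{lame} satisfies
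\begin{equation}\label{3ball}
\|u\|_{L^2(B_{2R})}\le 2\,\|u\|_{L^2(B_r)}^{\tau}\|u\|_{L^2(B_{\kappa R})}^{1-\tau},\qquad \tau=\frac1{1+C\log(2R/r)} .
\end{equation}
In particular, a nontrivial solution vanishes to finite order at every point.
\end{theorem}

\begin{remark}
Theorem~\ref{thm2} allows a discontinuous $\mu$ and needs no smallness. Inequality \eqref{3ball} is optimal in the sense of {\rm\cite{LNW}}, since $\tau$ behaves like $1/\log(1/r)$. We do not settle the planar UCP for $p=1$, or the planar SUCP for $p\le2$.
\end{remark}

\section{Green operators and a cut-off lemma}\label{sec2}

In this section and the next, $n=3$ and $X=(x,y,t)$. After division by $\mu_0$, we have $\mu=1+m$, and $\lambda>-2$ is a constant different from $-1$. The constants in $\lesssim$ depend only on $\lambda$, and $\approx$ denotes a two-sided bound. Put
\[
c=1+\lambda,\qquad \gamma=\frac{c}{1+c}\ne0,\qquad L=\Delta+c\nabla\div,\qquad L^\sharp=\Delta-\gamma\nabla\div,
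\]
so that $LL^\sharp=\Delta^2$. A \emph{strain} is a locally bounded field $E(u)=\nabla u+(\nabla u)^t$ with $u\in H^1_{loc}$. By Korn's inequality, locally uniform limits of strains are strains. With $\cL E=\div(E+\frac\lambda2(\operatorname{tr}E)\Id)$, we have $\cL E(u)=Lu$, and \eqref{lame} becomes
\begin{equation}\label{eq}
\cL E+\div(mE)=0 .
\end{equation}
A strain is \emph{free} where $\cL E=0$. The basic example is
\[
H=\nabla^2(e^{-t}\cos x)=e^{-t}\Re(e^{ix}\zeta\otimes\zeta),\qquad\zeta=(i,0,-1).
\]

Let $\delta=1/J$ with $J$ a large integer, and let $\beta=1+3\delta$. We use fields of the form
\[
f=\sum_\xi f_\xi(t)e^{i(\eta x+\nu y)},\qquad \xi=(\eta,\nu)\in\delta\Z\times\beta\Z .
\]
The frequencies with $\nu=j\beta$ form \emph{row} $j$. Such a scalar, vector or symmetric matrix field is \emph{admissible} if it is real and invariant under the natural action of the reflections $x\mapsto-x$ and $y\mapsto-y$. Matrices carry the Frobenius norm, and the dot product is bilinear. For an interval $I$, set
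\[
\|f\|_I=\sum_\xi\sup_I|f_\xi|,\qquad [f]_{k}=\sum_\xi\sum_{a+b\le k}(1+|\xi|)^a\sup|\partial_t^bf_\xi| .
\]
The first norm is submultiplicative.

We next describe the Green operator $\cG S=-E(L^\sharp\div\Delta^{-2}S)$. It is the composition of $\Delta^{-2}$ with the differential operator
\[
S\mapsto-\Delta(\nabla\otimes S\nabla+S\nabla\otimes\nabla)+2\gamma(\nabla\cdot S\nabla)\nabla\otimes\nabla .
\]
At a frequency with $r=|\xi|>0$, the operator $\Delta^{-2}$ is convolution in $t$ with $(1+r|t|)e^{-r|t|}/4r^3$. Hence the kernel of $\cG$ is a constant multiple $Q^0$ of the Dirac mass, plus a function that is $O((r+r^2|t|)e^{-r|t|})$ for $t<0$ and equals
\begin{equation}\label{g}
g_\xi(t)=e^{-rt}(r^2tP_\xi+rQ_\xi),\qquad P_\xi S=\frac\gamma2(\zeta_\xi\cdot S\zeta_\xi)\,\zeta_\xi\otimes\zeta_\xi,
\end{equation}
for $t>0$. Here $\zeta_\xi=(i\xi/r,-1)$, the maps $Q_\xi$ are uniformly bounded, and $\|P_\xi\|=2|\gamma|$. At $\xi=0$ we let $\cG$ be multiplication by $Q^0$. These kernels have uniformly bounded total variation.

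For each matrix $S$, the field $e^{i(\eta x+\nu y)}g_\xi(t)S$ is a complex free strain for all $t\in\R$. Let $\cG^a$ be obtained by subtracting $g_\xi$ from the kernel whenever $0<|\xi|\le a$. At these frequencies the kernel of $\cG^a$ vanishes for $t>0$. If $S$ is admissible, has finite norm and has compact support in $t$, then $E=\cG^aS$ is an admissible strain with
\[
\cL E+\div S=0 .
\]
Its zero frequency coefficient vanishes outside the $t$-support of $S$.

The following lemma solves the linearization of \eqref{eq} at $H$ without enlarging supports.

\begin{lemma}\label{lem:inv}
Let $f$ be a smooth admissible vector field with zero frequency coefficient $f_0=0$, supported in a slab contained in $\{|t|\le2\}$. There are smooth admissible $w,m$, supported in the same slab and depending linearly on $f$, such that
\[
Lw+\div(mH)=f,\qquad [w]_k+[m]_k\le C_k\delta^{-C}[f]_{k+C}\quad(k\ge0).
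\]
The same holds with $H((1+\delta)X)$ in place of $H$.
\end{lemma}

\pf. We use only that the $x$-frequencies lie in $J^{-1}\Z$ and that $|\nu|\ge1$ when $\nu\ne0$. So the last assertion follows by scaling, with $J+1$ in place of $J$.

Let $\Pi$ be the average over the reflection group. It commutes with $(w,m)\mapsto Lw+\div(mH)$. Fix $\xi\ne0$, and let $h=h(t)e^{i(\eta x+\nu y)}$ be an arbitrary complex scalar. Call an expression in $h$ \emph{reachable} if its image under $\Pi$ equals that of $Lw+\div(mH)$, where $w,m$ are obtained from $h$ by differential operators in $t$ of bounded order, with coefficients $O(\delta^{-C}(1+|\xi|)^C)$, and by multiplication by $e^{\pm t}$ and $e^{\pm ix}$. It suffices to show that $e_1h,e_2h,e_3h$ are reachable. One then sums over $\xi$, applies $\Pi$ and takes real parts.

Every expression $\Delta^2F$ is reachable, since it equals $LL^\sharp F$. Write $\partial_\zeta=\zeta\cdot\nabla$, which commutes with $e^{\pm(ix-t)}$. Then
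\[
2\div(mH)=\zeta e^{ix-t}\partial_\zeta m+\bar\zeta e^{-ix-t}\partial_{\bar\zeta}m .
\]
Taking $m=2e^{ix+t}\Delta^2(e^{-2ix}h)$ gives
\[
\div(mH)=\zeta\partial_\zeta(\Delta+a)^2h+\Delta^2\big(\bar\zeta\partial_{\bar\zeta}(e^{-2ix}h)\big),\qquad a=4(\eta-1).
\]
If $\eta\ne1$, then $|a|\ge4\delta$, and the identity
\[
(\Delta+a)^2(a-2\Delta)=a^3-\Delta^2(3a+2\Delta)
\]
shows that $\zeta\partial_\zeta h$ is reachable. If $\eta=1$, take $m=2e^{-ix+t}h$, which is independent of $x$. Then $\div(mH)$ is the sum of $\zeta\partial_\zeta h$ and its mirror image under $x\mapsto-x$, so the same conclusion holds. By symmetry $\bar\zeta\partial_{\bar\zeta}h$ is reachable, and therefore so are
\begin{equation}\label{two}
e_1\partial_xh-e_3\partial_th\qquad\text{and}\qquad e_1\partial_th+e_3\partial_xh .
\end{equation}
Combining these, we reach $e_1\Delta'h$ and $e_3\Delta'h$, where $\Delta'=\partial_x^2+\partial_t^2$.

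Suppose $\nu\ne0$. Since $\Delta'(\nu^2-\Delta)=\nu^4-\Delta^2$, both $e_1h$ and $e_3h$ are reachable. For
\[
w=e_2h-(ic\nu)^{-1}(e_1\partial_xh+e_3\partial_th),
\]
the second component of $Lw$ is $-(1+c)\nu^2h$. So $e_2h$ is reachable too.

Suppose $\nu=0$, so that $|\eta|\ge\delta$. Then $\Pi(e_2h)=0$. Since $L(e_1h)=e_1\Delta'h+ic\eta\nabla h$, we reach $\nabla h$. Adding the first expression in \eqref{two} gives $2i\eta e_1h$, and the second expression then gives $i\eta e_3h$.
\eproof

\begin{lemma}\label{lem:cut}
Let $I\subset[-2,2]$ be an interval of length $\ell\le1$. Let $E$ be an admissible strain that is free for $t\in I$, with vanishing zero frequency coefficient there. There are an admissible strain $\tilde E$ and a smooth admissible $m$, depending linearly on $E$, such that
\[
\cL\tilde E+\div(mH)=0\qquad\text{for }t\in I .
\]
The function $m$ is supported in the middle third of $I$. The strain $\tilde E$ equals $E$ on a prescribed outer third and vanishes on the other. Moreover,
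\[
\|\tilde E\|_I+[m]_k\le C_k(\delta\ell)^{-C_k}\|E\|_I\qquad(k\ge0).
\]
The same holds with $H((1+\delta)X)$ in place of $H$.
\end{lemma}

\pf. If $E=E(u)$, then $(\partial_x^2+\partial_y^2)u_i=\sum_{j\le2}(\partial_jE_{ij}-\frac12\partial_iE_{jj})$. Dividing each Fourier coefficient of the right side by $-|\xi|^2$ gives an admissible $v$ with $E(v)=E$, $Lv=0$ and $v_0=0$. Each Fourier component of $E$ is biharmonic. Interior estimates therefore give $[v]_k\le C_k\delta^{-2}\ell^{-k-1}\|E\|_I$ on the middle third.

Let $\chi(t)$ pass smoothly between $0$ and $1$ in the middle third. Apply Lemma~\ref{lem:inv} to $f=L(\chi v)$, call the result $(w,-m)$, and put $\tilde E=E(\chi v-w)$.
\eproof

\section{Proof of Theorem \ref{thm1}}\label{sec3}

The example is a stack of rescaled copies of one layer, which converts the frequency $1$ exactly into the frequency $1+\delta$.

\begin{proposition}\label{prop:layer}
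For all sufficiently small $\delta=1/J$ there are a number $\ell\lesssim\delta^{-1}\log(1/\delta)$, a smooth admissible $m$ supported in $\{0\le t\le\ell\}$, and a strain $E$ solving \eqref{eq} in $\R^3$, with these properties.
\begin{itemize}
\item[\rm(i)] $|m|\lesssim\delta^2$. For all $y,t$ and $p\ge1$, the mean of $|\nabla m|^p$ in $x$ is at most $C^p\delta^{2p+1/4}$.
\item[\rm(ii)] $E=H$ for $t\le0$, and $E=aH((1+\delta)(X-\ell e_3))$ for $t\ge\ell$, where $0<|a|\le e^{-1/\delta}$.
\item[\rm(iii)] $|E|\le\delta^{-C}$ for $t\ge0$.
\end{itemize}
\end{proposition}

\pf. Let $N\ge10$ be an integer, to be fixed in Step 5, and take $\delta$ small in terms of $N$. Put
\[
T=\frac N\delta\log\frac1\delta,\qquad q=e^{-\delta T}=\delta^N,\qquad\sigma=8\delta,\qquad\sigma'=\sigma+\frac1T,\qquad K=\lfloor\delta^{-1/4}\rfloor .
\]
We write $A\prec B$ if $A\le C(\log1/\delta)^CB$ with $C=C(\lambda,N)$. In particular $T\prec\delta^{-1}$.

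\step{Step 1: Weighted norms.} Let $I=[0,T+1]$ and $G=\cG^1$. On odd and even rows, respectively, we use the weights
\[
w_o(t)=e^{-(\beta-\sigma')(t-T)},\qquad w_e(t)=e^{-(1+1/T)(t-T)} .
\]
On $I$ we have $w_e\approx e^{T-t}$ and $q^5w_e\lesssim w_o\lesssim w_e$. Both weights are $\approx1$ on $[T,T+1]$. For $s\in\{1,\infty\}$, let $\|f\|_s$ be the sum over $\xi$ of the $L^s(I)$ norms of $f_\xi$ divided by the weight of its row. All operator bounds below hold in both norms, because they come from $L^1$ bounds for weighted kernels. By \eqref{g},
\begin{equation}\label{Gb}
\|G\|\prec\delta^{-2}\ \text{ on rows }0,\pm1,\qquad\|G\|\lesssim1\ \text{ on all other rows}.
\end{equation}
Indeed, in row $0$ the frequencies $|\xi|\le1$ are propagated to the left, the frequencies $|\xi|\ge1+\delta$ are propagated to the right, and both are at distance at least $1/T$ from $1+1/T$. In rows $\pm1$ we have $|\xi|\ge\beta$, and in the other rows $|\xi|\ge2$.

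\step{Step 2: An amplifier supported near thin sheets.} Let
\[
\rho(x)=\Big|\frac1K\sum_{j=0}^{K-1}e^{2ij\delta x}\Big|^2 .
\]
Then $0\le\rho\le1$, and $\rho$ has mean $1/K$. Its Fourier coefficients are nonnegative with sum $1$, and its frequencies lie in $2\delta\Z\cap[-2K\delta,2K\delta]$. Take a smooth $\chi(t)$ with $0\le\chi\le1$ and $|\chi'|\le2$, supported in $[0,T]$ and equal to $1$ on $[1,T-1]$. Define
\[
m_1=\frac{\sigma^2}{\gamma\beta^2}\,\chi(t)\rho(x)\cos2\beta y .
\]
Multiplication by $m_1$ has norm $O(\delta^2)$ and shifts rows by $\pm2$. We claim that
\begin{equation}\label{res}
\|(\Id-Gm_1)^{-1}\|\prec1 .
\end{equation}
On even rows, \eqref{Gb} gives $\|Gm_1\|\prec1$ and $\|(Gm_1)^2\|\prec\delta^2$, because $m_1$ moves row $0$ to rows $\pm2$. On odd rows, the part of $m_1f$ in rows $\pm1$ has norm at most $\sigma^2\|f\|/(2|\gamma|\beta^2)$. In these two rows, the term $r^2te^{-rt}P_\xi$ of the kernel has weighted $L^1$ norm at most
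\[
\frac{2|\gamma|r^2}{(r-\beta+\sigma')^2}\le\frac{2|\gamma|\beta^2}{\sigma'^2},
\]
and the remaining terms have norm $O(\delta^{-1})$. Hence, on odd rows,
\[
\|Gm_1\|\le(\sigma/\sigma')^2+O(\delta)\le1-\frac1{2\sigma T}.
\]
Since $\sigma T\prec1$, this proves \eqref{res}.

With $\zeta'=(0,i,-1)$, consider the free strain and its response
\[
R_{in}=q^8e^{-\beta(t-T)}\Re(e^{i\beta y}\zeta'\otimes\zeta'),\qquad R=(\Id-Gm_1)^{-1}R_{in}.
\]
The field $R$ lives in odd rows and has $x$-frequencies in $2\delta\Z$. To approximate it, let $b(t,x)$ solve
\[
\partial_t^2b=\sigma^2\chi\rho\,b,\qquad b=1\ \text{ for }t\le0 .
\]
Then $b=\sum_jb_j(t)\rho^j$ with $0\le b_j\le(\sigma t)^{2j}/(2j)!\le(\sigma/\sigma')^{2j}e^{\sigma't}$ on $I$. So the Fourier coefficients $\hat b_\eta(t)$ are nonnegative, and
\begin{equation}\label{bm}
\sum_\eta|\eta|^k\sup_I e^{-\sigma't}\hat b_\eta(t)\prec(K\delta)^k,\qquad k=0,1,2 .
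\end{equation}
As $e^{\sigma T}=q^{-8}$, this gives $\|bR_{in}\|_\infty\prec1$.

Let $G_0$ act on rows $\pm1$ by the kernels $\beta^2te^{-\beta t}P_{(0,\pm\beta)}1_{t>0}$, and by zero on all other rows. Since $P_{(0,\beta)}(\bar\zeta'\otimes\bar\zeta')=2\gamma\,\zeta'\otimes\zeta'$, the integral equation $b=1+\sigma^2\int_0^t(t-s)\chi\rho b\,ds$ says exactly that
\[
bR_{in}=R_{in}+G_0(m_1bR_{in}).
\]
In rows $\pm1$ we have $0\le r-\beta\le\eta^2$ and $\|P_\xi-P_{(0,\pm\beta)}\|\lesssim|\eta|$. Thus, at such a frequency, $G-G_0$ has norm $\lesssim\delta^{-1}+\delta^{-2}(|\eta|+\eta^2/\delta)$. On the other odd rows it has norm $O(1)$. By \eqref{bm}, $\|(G-G_0)(m_1bR_{in})\|_\infty\prec K^2\delta$. Now \eqref{res} gives
\begin{equation}\label{app}
\|R-bR_{in}\|_\infty\prec K^2\delta .
\end{equation}

Finally, $\rho\ge1-2K^2\delta^2x^2$. So $\rho\ge1-1/(\sigma T)$ on a fraction $\succ1/K$ of each period. For such $x$ and $t\ge T$ we have $b\ge\cosh(\sigma\sqrt\rho\,(T-2))\gtrsim q^{-8}$. Since $b>0$ everywhere,
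\begin{equation}\label{mean}
q^8\hat b_0(t)\succ1/K\qquad\text{for }T\le t\le T+1 .
\end{equation}

\step{Step 3: Coupling to two plane waves.} Fix $\varphi\in C_0^\infty(T,T+1)$ with integral $1$. For $r\in\{1,1+\delta\}$ and parameters $|\theta_r|\le1$, put
\begin{gather*}
d_r(t)=q^8e^{-\beta(t-T)}\big(\hat b_0(t)+\hat b_{2r}(t)\big),\\
m_2=q\sum_r\frac{e^{-r(t-T)}(\varphi'+\theta_r\varphi)(t)}{d_r(t)}\cos rx\,\cos\beta y .
\end{gather*}
On $[T,T+1]$ we have $|d_r'|\lesssim1$, and $d_r\succ1/K$ by \eqref{mean}. So multiplication by $m_2$ has norm $\prec qK$, and $|\nabla m_2|\prec qK^2$. With $m_*=m_1+m_2$, it follows from \eqref{Gb} and \eqref{res} that $\|(\Id-Gm_*)^{-1}\|\prec1$. Solve $E_*=R_{in}+G(m_*E_*)$ on $I$, and extend $E_*$ to all $t$ by the same formula. Then $E_*$ is a strain solving \eqref{eq} with coefficient $m_*$.

Let $E_1=(\Id-Gm_1)^{-1}G(m_2R)$ and $S_1=m_2R+m_1E_1$, so that $E_1=GS_1$. Expanding in $m_2$, we get $m_*E_*=m_1R+S_1+S_2$ with
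\begin{equation}\label{S}
\|m_1R\|_1\prec1,\qquad\|S_1\|_1\prec qK,\qquad\|S_2\|_1\prec\delta^{-2}q^2K^2 .
\end{equation}

Fix $r\in\{1,1+\delta\}$ and $\xi=(r,0)$, so that $\zeta_\xi=\zeta$. The wave emitted by $S_1$ at this frequency is
\[
\int_I g_\xi(t-s)(S_1)_\xi(s)\,ds=e^{-r(t-T)}\big((t-T)\mathbf j_r+\mathbf a_r\big).
\]
By \eqref{g}, $\mathbf j_r$ is a multiple of $\zeta\otimes\zeta$, and the multiple is real by admissibility. The frequencies $1$ and $1+\delta$ lie in different cosets of $2\delta\Z$, so $\mathbf j_r$ and $\mathbf a_r$ depend only on $\theta_r$, and they do so affinely. By the choice of $d_r$,
\[
(m_2bR_{in})_\xi=\frac q4e^{-r(t-T)}(\varphi'+\theta_r\varphi)M,\qquad M=e_3\otimes e_3-e_2\otimes e_2,
\]
and $P_\xi M=\frac\gamma2\zeta\otimes\zeta$. There are two further terms in $(S_1)_\xi$. The term from $m_2(R-bR_{in})$ is supported in $[T,T+1]$ and has norm $\prec qK^3\delta$, by \eqref{app}. The term from $m_1E_1$ involves only rows $\pm2$ of $GS_1$, so its $\|\cdot\|_1$ norm is $\prec qK\delta^2$. Its contribution to $\mathbf a_r$ carries an extra factor of at most $O(T)$. Both terms therefore contribute $o(q)$ as $\delta\to0$, and
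\[
\mathbf j_r=\frac{q\gamma r^2}8(\theta_r+o(1))\,\zeta\otimes\zeta,\qquad
\mathbf a_r=\frac{q\gamma r^2}8\big(\zeta\otimes\zeta+O(\theta_r)+o(1)\big).
\]
We choose $\theta_r=o(1)$ so that $\mathbf j_r=0$.

Now $e^{irx-rt}\mathbf a_r$ is the strain of a solution $(u^0+tu^1)e^{irx-rt}$ of $Lu=0$. Its second component vanishes by admissibility. The strain has no term linear in $t$, so $u^1=0$. The equation then reads $c\,(\zeta\cdot u^0)\zeta=0$, which makes $u^0$ parallel to $\zeta$. Thus $\mathbf a_r$ is a multiple of $\zeta\otimes\zeta$. The multiple is real, and its modulus is $\approx q$.

\step{Step 4: Behavior at the two ends.} Let $Z_-=(-T-2,-T)$ and $Z_+=(2T,2T+2)$. By Step 3, the frequencies $(\pm1,0)$ of $GS_1$ in $Z_-$, and $(\pm(1+\delta),0)$ in $Z_+$, add up to
\[
H_-=h_-H(X+Te_3),\qquad H_+=h_+H((1+\delta)(X-2Te_3)),
\]
where $|h_-|\approx qe^{2T}$ and $|h_+|\approx qe^{-(1+\delta)T}$.

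Let $S$ be any source supported in $I$ with $\|S\|_1\le1$. The kernel formulas and the bound $w_o\lesssim w_e\approx e^{T-t}$ give the following estimates for $GS$.
\begin{itemize}
\item In $Z_-$, the terms $g_\xi$ contribute $O(Te^{2T})$ if $|\xi|=1$, and $O(Tqe^{2T})$ if $|\xi|\le1-\delta$. All other terms contribute $O(e^T)$. Odd rows have only these last terms.
\item In $Z_+$, only frequencies $|\xi|\ge1+\delta$ occur. They contribute $O(Tq^je^{-(1+\delta)T})$ if $|\xi|\ge1+(j+1)\delta$, for $j=0,1,2$. Odd rows fall under $j=2$.
\end{itemize}
Also, $R_{in}$ is $O(q^2e^{2T})$ in $Z_-$ and $O(q^8e^{-\beta T})$ in $Z_+$. Together with \eqref{S}, this yields
\begin{equation}\label{ends}
\|E_*-H_\pm\|_{Z_\pm}\le\delta^{-4}q\,|h_\pm| .
\end{equation}

\step{Step 5: Exact matching.} Divide $Z_\pm$ into consecutive intervals $I_j^\pm$ of length $2^{-j}$, $j\ge0$, numbered away from $I$. To \emph{cut off} a field in $I_j^\pm$ means to apply Lemma~\ref{lem:cut}, translated and with background $H_\pm$. The field is kept on the side facing $I$ and replaced by zero on the other side. For a matrix field, let $|f|_j=\max_\pm\|f\|_{I_j^\pm}/|h_\pm|$. For a scalar, we omit the division by $|h_\pm|$. In this step, exponents written $C$ do not depend on $N$, while those written $C_N$ may. Put
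\[
\varepsilon_j=q^{(3/2)^j/2}\quad(j\ge0),\qquad\varepsilon_{-1}=\varepsilon_0 .
\]

First cut off $E_*-H_\pm$ in $I_0^\pm$. This gives a strain $E^0$ and a coefficient $m^0$ with
\[
\cL E^0+\div(m_*E^0)+\div(m^0H_\pm)=0 ,
\]
where $H_\pm$ means $H_-$ in $Z_-$ and $H_+$ in $Z_+$. We have $E^0=E_*$ between $Z_-$ and $Z_+$, and $E^0=H_\pm$ beyond $I_0^\pm$. If $N$ is large, \eqref{ends} gives $|E^0-H_\pm|_0+[m^0]_1\le\varepsilon_0$.

Next let $S$ be an admissible source supported in a single interval $I_j^\pm$. Put $U=\cG^2S$ if this interval lies in $Z_-$, and $U=\cG S$ if it lies in $Z_+$. In the zone containing the source, $U$ has norm $\lesssim|h_\pm||S|_j$. Away from this zone it is exponentially small relative to the main waves. In the first case only frequencies $|\xi|>2$ travel to the right, so $U$ has norm $\lesssim qTe^{-2t}|S|_j$ for $t\ge0$. In the second case it has norm $\lesssim|h_+||S|_j$ everywhere. In both cases $\|U\|_\infty\le\delta^{-C_N}e^{-T}|S|_j$ on $I$, and the same bound holds in the opposite zone after division by $|h_\mp|$.

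Let $Y=Gm_*(\Id-Gm_*)^{-1}(U|_I)$. Then
\[
\cL(U+Y)+\div(m_*(U+Y))+\div S=0 ,
\]
and Step 4 gives $\|Y\|_{Z_\pm}\le\delta^{-C_N}e^{-T}|h_\pm||S|_j$ in both zones. Cut off $U$ in $I_{j+1}^\pm$ and in $I_0^\mp$. Cut off $Y$ in $I_0^-$ and in $I_0^+$. All these fields are free, with vanishing zero frequency coefficient, where they are cut off.

Now let $S$ be supported in $Z_-\cup Z_+$, with $\|S\|_*:=\sup_j|S|_j/\varepsilon_j<\infty$. Apply this construction to each piece of $S$ and sum. We obtain a strain $E^S$ and a coefficient $m^S$, linear in $S$ and vanishing beyond $Z_\pm$, with
\[
\cL E^S+\div(m_*E^S)+\div(m^SH_\pm)+\div S=0 .
\]
On $I_j^\pm$ only the pieces of index at least $j-1$ contribute. Since $\delta^{-C_N}e^{-T}\le1$ for small $\delta$, and the $\varepsilon_j$ decay doubly exponentially, Lemma~\ref{lem:cut} gives
\begin{equation}\label{lin}
|E^S|_j+|m^S|_j\le(2^j/\delta)^C\varepsilon_{j-1}\|S\|_* .
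\end{equation}
It also shows that $m^S$ is smooth, with $[m^S]_1\le\delta^{-C}\varepsilon_0\|S\|_*$.

The strain $E=E^0+E^S$ solves \eqref{eq} with $m=m_*+m^0+m^S$, provided that
\[
S=\Phi(S):=(m^0+m^S)(E^0-H_\pm+E^S)\quad\text{in }Z_\pm .
\]
We have $\varepsilon_{j-1}^2\le\varepsilon_j\varepsilon_{j-1}^{1/2}$. So by \eqref{lin}, on the unit ball of $\|\cdot\|_*$, both $\|\Phi(S)\|_*$ and the Lipschitz constant of $\Phi$ are
\[
\lesssim\sup_{j\ge0}\,(2^j/\delta)^{2C}\varepsilon_{j-1}^{1/2}.
\]
Fix $N$ so large that this tends to $0$ with $\delta$ and that $\delta^{-C}\varepsilon_0\le\delta^3$. Then $\Phi$ has a fixed point in the unit ball.

The resulting $E$ equals $H_-$ for $t\le-T-2$ and $H_+$ for $t\ge2T+2$. Translating and dividing by the amplitude at the left end, we obtain (ii) with $\ell=3T+4$. Before this division, the kernel bounds give $|E|\prec T^2e^{2T}$ in the layer, which proves (iii). Finally, $|m|+|\nabla m|\lesssim\delta^2(\rho+K\delta)$. Since $0\le\rho\le1$ and $\rho$ has mean $1/K$, this proves (i).
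\eproof

We now stack the layers. Take $k_0$ large and $t_0=0$. Define
\[
\delta_i=\big\lceil k_i^{1/2}(\log k_i)^{-2}\big\rceil^{-1},\qquad k_{i+1}=(1+\delta_i)k_i,\qquad t_{i+1}=t_i+\ell_i/k_i ,
\]
where $\ell_i,m^{(i)},E^{(i)},a_i$ come from Proposition~\ref{prop:layer} with $\delta=\delta_i$. Then $k_i\to\infty$ and $k_i\delta_i^2\approx(\log k_i)^4$. Since $\delta_i\approx\log k_{i+1}-\log k_i$, the total thickness is
\[
t_\infty=\sum_i\frac{\ell_i}{k_i}\lesssim\sum_i\frac{\delta_i}{(\log k_i)^3}\lesssim\frac1{(\log k_0)^2}.
\]
For $t_i\le t\le t_{i+1}$, put
\[
m=m^{(i)}(k_i(X-t_ie_3)),\qquad E=a_0\cdots a_{i-1}E^{(i)}(k_i(X-t_ie_3)).
\]
For $t\le0$, put $m=0$ and $E=H(k_0X)$. For $t\ge t_\infty$, put $m=0$ and $E=0$.

By (ii), any finite number of these layers, continued by the last free wave, gives a strain solving \eqref{eq} in $\R^3$. By (ii) and (iii), these strains converge to $E$ uniformly, because $e^{-1/\delta_{i-1}}\delta_i^{-C}\to0$. Their coefficients converge uniformly to $m$. So $E=E(u)$ for a solution $u$ of \eqref{lame}. After subtracting a rigid motion, $u=0$ for $t>t_\infty$, while $E\not\equiv0$.

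The function $m$ is continuous, is smooth off the plane $t=t_\infty$, and satisfies $|m|\lesssim\delta_0^2$. In layer $i$ it is periodic in $x$ with period $2\pi/(k_i\delta_i)\le1$. Hence (i) gives, for every unit cube $Q$,
\[
\int_Q|\nabla m|^p\lesssim\sum_i\frac{\ell_i}{k_i}\,(Ck_i\delta_i^2)^p\,\delta_i^{1/4}\le C_p\,k_0^{-1/10}.
\]
Thus $m\in W^{1,p}_{loc}$ for every $p<\infty$, and the smallness follows by taking $k_0$ large. A translation in $t$ finishes the case $n=3$. For $n>3$, let $\mu$ and $u$ be independent of the extra variables, and let the extra components of $u$ be zero.
\eproof

\section{Weighted estimates in the plane}\label{sec4}

The notation from here on is independent of Sections~\ref{sec2} and~\ref{sec3}. We identify $\R^2$ with $\mathbb C$ and $u$ with $u_1+iu_2$. Let $B=B_{4K}$, where $K\ge8$ is an absolute constant fixed after Lemma~\ref{lem:low}. Let $\mathfrak a$ be the symmetric bilinear form of \eqref{lame}, so that
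\begin{equation}\label{energy}
\mathfrak a(v,v)=\int(\lambda+2\mu)(\div v)^2+\mu(\curl v)^2-4\mu\det\nabla v .
\end{equation}
In this section $u\in H^1(B)$ solves \eqref{lame}. We assume \eqref{ell}, $\mu\in W^{1,p}(B)$ with $p>1$, and
\begin{equation}\label{coer}
\mathfrak a(v,v)\ge\tfrac12c_0\|\nabla v\|_{L^2}^2\qquad\text{for }v\in H^1_0(B).
\end{equation}
Implicit constants depend only on $p,c_0,M_0$.

For real Lipschitz $\phi$ with compact support in $B$, we have $\mathfrak a(\phi u,\phi u)=\mathfrak a(\phi u,\phi u)-\mathfrak a(u,\phi^2u)\lesssim\|u\nabla\phi\|_{L^2}^2$. This gives the Caccioppoli inequality
\begin{equation}\label{cac}
\|\nabla(\phi u)\|_{L^2}+\|\phi\nabla u\|_{L^2}\lesssim\|u\nabla\phi\|_{L^2},
\end{equation}
which extends to complex $\phi$ by taking real and imaginary parts.

Put $F=(\lambda+2\mu)\div u+i\mu\curl u$. Polarizing \eqref{energy}, and using $2\dbar\bar u=\div u-i\curl u$, we find
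\begin{equation}\label{sys}
|\dbar\bar u|\lesssim|F|\lesssim|\nabla u|,\qquad\dbar F=-i\{\mu,u\}.
\end{equation}
Here $\{\mu,v\}$ is the distribution
\[
\{\mu,v\}=\partial_1(\mu\partial_2v)-\partial_2(\mu\partial_1v)=\partial_2(v\partial_1\mu)-\partial_1(v\partial_2\mu).
\]
The two expressions agree because $H^1_{loc}\subset L^{p'}_{loc}$.

Write $\|f\|_\omega^2=\int\omega|f|^2$, and let $\cC$ be the Cauchy transform, which inverts $\dbar$ on compactly supported distributions. We use the following theorem of Birman and Solomyak \cite{BS1,BS2}.

\begin{lemma}\label{lem:BS}
Let $a>1$ and $0\le\omega\in L^a(B)$. For each $j\ge1$, there is a subspace of $H^1(B)$ of codimension less than $j$ on which
\[
\|f\|_\omega^2\le C_aj^{-1}\|\omega\|_{L^a}\|f\|_{H^1(B)}^2 .
\]
\end{lemma}

The adjoint of $\cC$ maps $L^2(B)$ boundedly into $H^1(B)$, and an operator has the same singular values as its adjoint. Hence, on a subspace of $L^2(B)$ of codimension less than $j$,
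\begin{equation}\label{dual}
\|\cC(\omega^{1/2}e)\|_{L^2(B)}^2\le C_aj^{-1}\|\omega\|_{L^a}\|e\|_{L^2}^2 .
\end{equation}

Our weights are the elements of the complex vector space
\[
\cW=\Big\{W=\sum_{k=N}^{2N-1}c_kz^{-k}\Big\},\qquad \|W\|_{c}=\max_k|c_k| .
\]
The operator $D=z\,d/dz$ acts on $\cW$ with eigenvalues $-N,\dots,-(2N-1)$.

\begin{lemma}\label{lem:low}
There is an absolute constant $C_1\ge1$ such that, for all $W\in\cW$,
\[
\|Wu\|_{L^2(B_3\setminus B_2)}\gtrsim C_1^{-N}\|W\|_c\|u\|_{L^2(B_2)} .
\]
\end{lemma}

\pf. Write $W=cz^{-2N}\prod_k(z-a_k)$ with at most $N$ factors. Then $\|W\|_c\le2^N|c|\prod_k\max(1,|a_k|)$. On the circle $|z|=s$ we have $|z-a_k|\ge|s-|a_k||$, and
\[
\int_2^3\sum_k\log^+\frac{\max(1,|a_k|)}{|s-|a_k||}\,ds\le CN
\]
with $C$ absolute. So there is a set $\Gamma\subset(2,3)$ of measure at least $1/2$ such that $|W(z)|\ge C_1^{-N}\|W\|_c$ whenever $|z|\in\Gamma$. Apply \eqref{cac} with $\phi(z)=|\Gamma\cap(|z|,3)|/|\Gamma|$. With Poincar\'e's inequality, this gives $\|u\|_{L^2(B_2)}\lesssim\|u\|_{L^2(\{|z|\in\Gamma\})}$.
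\eproof

We fix $K=8C_1$.

\begin{proposition}\label{prop:plane}
Let $1<p<\infty$ with $p\ne2$. There are $\varepsilon,N_0,C_2>0$, depending only on $p,c_0,M_0$, such that if $\|\nabla\mu\|_{L^p(B)}\le\varepsilon$, then for all integers $N\ge N_0$,
\begin{equation}\label{NN}
\|u\|_{L^2(B_2)}\le2^{-N}\|u\|_{L^2(B)}+(C_2/\rho)^{C_2N}\|u\|_{L^2(B_\rho)} .
\end{equation}
Here $\rho=1$ if $p<2$, while $\rho\in(0,1]$ is arbitrary if $p>2$.
\end{proposition}

\pf. Suppose that \eqref{NN} fails, so in particular $\|u\|_{L^2(B_2)}>0$. Implicit constants below do not depend on $\varepsilon,N,\rho$. Take a standard cut-off $\chi$ supported in $\{\rho/4\le|z|\le2K\}$ and equal to $1$ on $\{\rho/2\le|z|\le K\}$. For $W\in\cW$, put
\[
h=\chi W,\qquad\mathfrak e(W)=\big\|Wu\nabla\chi\big\|_{L^{2p'}}+\big\||W||\nabla u||\nabla\chi|\big\|_{L^2}.
\]
By \eqref{cac} and the Sobolev inequality,
\[
\mathfrak e(W)\lesssim N\|W\|_c\big(K^{-N}\|u\|_{L^2(B)}+(4/\rho)^{2N+3}\|u\|_{L^2(B_\rho)}\big).
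\]
Take $C_2$ large. The failure of \eqref{NN} and Lemma~\ref{lem:low}, applied to $DW$, then give
\begin{equation}\label{err}
\mathfrak e(W)\lesssim N4^{-N}\|(DW)u\|_{L^2(B_3\setminus B_2)} .
\end{equation}

We shall choose a weight $\omega$ with $\omega\gtrsim\varepsilon$ on $B_3\setminus B_2$. By Lemma~\ref{lem:low}, $A(W)=\|hu\|_\omega$ is then a Hilbert norm on $\cW$. We shall prove that, for each $1\le j\le N$,
\begin{equation}\label{key}
A(W)\lesssim\frac\varepsilon jA(DW)+\mathfrak e(W)
\end{equation}
on a subspace of $\cW$ of codimension at most $2j-2$.

This gives a contradiction. By \eqref{err}, the last term of \eqref{key} is at most $(\varepsilon/N)A(DW)$ once $N\ge N_0(\varepsilon)$. So the singular values of $D^{-1}$ on $(\cW,A)$ satisfy $s_j\le C\varepsilon/j$ for all $j$. Their product is $|\det D^{-1}|$, and therefore
\[
(2N)^{-N}\le|\det D^{-1}|\le\frac{(C\varepsilon)^N}{N!}\le\Big(\frac{eC\varepsilon}N\Big)^N .
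\]
This is false for small $\varepsilon$. It remains to prove \eqref{key}.

\step{The case $p>2$.} Let $\alpha=\frac12-\frac1p$, $\omega=|z|^{2\alpha-2}$ and $\omega'=|\nabla\mu|^2|z|^{-2\alpha}$. For some $a>1$ we have $\|\omega\|_{L^a(B)}\lesssim1$ and $\|\omega'\|_{L^a(B)}\lesssim\varepsilon^2$. By \eqref{cac} with $\phi=|z|^\alpha h$,
\[
\||z|^\alpha h\nabla u\|_{L^2}\lesssim A(DW)+A(W)+\mathfrak e(W).
\]
By \eqref{sys}, $\dbar(hF)=(\omega')^{1/2}e+WF\dbar\chi$, where $e$ is linear in $W$ and $|e|\lesssim|z|^\alpha|h\nabla u|$. Under $j-1$ linear conditions on $W$, \eqref{dual} gives
\[
\|hF\|_{L^2}\lesssim\varepsilon j^{-1/2}\big(A(DW)+A(W)\big)+\mathfrak e(W).
\]
Under $j-1$ further conditions, Lemma~\ref{lem:BS} gives
\[
A(W)\lesssim j^{-1/2}\|\nabla(h\bar u)\|_{L^2}\lesssim j^{-1/2}\|\dbar(h\bar u)\|_{L^2}\lesssim j^{-1/2}\big(\|hF\|_{L^2}+\mathfrak e(W)\big).
\]
For small $\varepsilon$, the term $A(W)$ on the right is absorbed, and \eqref{key} follows.

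\step{The case $p<2$.} Fix exponents $1<a<s<p$. Let $V=(|\nabla\mu|+\varepsilon)1_B$ and $\omega=(\mathcal MV^s)^{1/s}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $V\le\omega$ almost everywhere and $\|\omega\|_{L^p}\lesssim\varepsilon$. By the theorem of Coifman and Rochberg \cite{CR}, $\omega^a$ is an $A_1$ weight with a constant depending only on $a/s$. So for every square $Q$,
\begin{equation}\label{A1}
(\avg_QV^s)^{1/s}+(\avg_Q\omega^a)^{1/a}\lesssim\omega_Q:=\inf_Q\omega .
\end{equation}
In particular, $\omega_Q$ and $\omega_{kQ}$ are comparable for each fixed $k$. Put $g=|u||\nabla h|$. Since $|z|\ge1/4$ on the support of $h$,
\begin{equation}\label{gD}
\|g\|_\omega\lesssim A(DW)+\mathfrak e(W).
\end{equation}
Below we abbreviate $A=A(W)$ and $\mathfrak e=\mathfrak e(W)$.

Let $r=\Lambda\varepsilon/j$, where the large constant $\Lambda$ will be chosen before $\varepsilon$. We may thus assume $r\le1/10$. Tile the plane by squares $Q$ of side $r$, and let $\phi_Q$ be a standard partition of unity with $\phi_Q$ supported in $3Q$. By \eqref{cac},
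\begin{equation}\label{loc}
\int_{3Q}\big(|\nabla(hu)|^2+|\nabla(h\bar u)|^2\big)\lesssim\int_{5Q}\big(g^2+r^{-2}|hu|^2\big).
\end{equation}
We use the norm
\[
\langle f\rangle^2=\sum_Q|Q|\,(\avg_Q|f|^s)^{2/s},
\]
which is at most $\|f\|_{L^2}^2$. From \eqref{sys},
\begin{equation}\label{split}
hF=-i\,\cC\{\mu,hu\}+i\,\cC(u\{\mu,h\})+\cC(WF\dbar\chi).
\end{equation}

Consider the first term of \eqref{split}. Let $\mu_Q$ be the mean of $\mu$ on $3Q$. Then $\{\mu,hu\}=\div S$, where
\[
S=\sum_Q(\mu-\mu_Q)\,(\partial_2,-\partial_1)(\phi_Qhu).
\]
Let $1/t=1/s-1/2$. The Sobolev--Poincar\'e inequality, \eqref{A1} and the boundedness of $\mu$ give
\[
(\avg_{3Q}|\mu-\mu_Q|^t)^{1/t}\lesssim\min(1,r\omega_Q)\le(r\omega_Q)^{1/2}.
\]
By H\"older's inequality and \eqref{loc}, it follows that
\[
\langle S\rangle^2\lesssim r\|g\|_\omega^2+r^{-1}A^2 .
\]
Moreover, $f=\cC\div S$ satisfies $\langle f\rangle\lesssim\langle S\rangle$. To see this, let $\psi_r$ be a radial mollifier supported in $B_r$. Then $\|f*\psi_r\|_{L^2}\lesssim\|S*\psi_r\|_{L^2}\lesssim\langle S\rangle$. By the mean value property of holomorphic functions, $f-f*\psi_r$ on $Q$ depends only on the restriction of $S$ to $5Q$. So its $L^s(Q)$ norm is $\lesssim\|S\|_{L^s(5Q)}$, by the Calder\'on--Zygmund theorem.

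In the second term of \eqref{split}, we have $u\{\mu,h\}=\omega^{1/2}e$, where $e$ is linear in $W$ and $\|e\|_{L^2}\lesssim\|g\|_\omega$. So \eqref{dual} applies. The third term has $L^2(B)$ norm $\lesssim\mathfrak e$. Since $hF$ is supported in $B$, under $j-1$ linear conditions on $W$ we obtain
\begin{equation}\label{hF}
\langle hF\rangle^2\lesssim(r+\varepsilon/j)\|g\|_\omega^2+r^{-1}A^2+\mathfrak e^2 .
\end{equation}

Now let $0<\theta<1$ and $w=(h\bar u)*\psi_{\theta r}$. By \eqref{sys},
\[
\|\nabla w\|_{L^2}\lesssim\|\dbar w\|_{L^2}\lesssim\big\||hF|*\psi_{\theta r}\big\|_{L^2}+\mathfrak e\lesssim\theta^{-2}\langle hF\rangle+\mathfrak e .
\]
Under $j-1$ further conditions, Lemma~\ref{lem:BS} gives $\|w\|_\omega^2\lesssim(\varepsilon/j)\|\nabla w\|_{L^2}^2$. For the remainder, the Sobolev inequality gives
\[
\|h\bar u-w\|_{L^{2a'}(Q)}\lesssim(\theta r)^{1/a'}\|\nabla(h\bar u)\|_{L^2(3Q)} .
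\]
Use H\"older's inequality, \eqref{A1} and \eqref{loc}, and sum over $Q$. The result is
\[
\|h\bar u-w\|_\omega^2\lesssim\theta^{2/a'}\big(r^2\|g\|_\omega^2+A^2\big).
\]
Since $A=\|h\bar u\|_\omega$ and $\varepsilon/j=r/\Lambda$, these bounds and \eqref{hF} yield
\[
A^2\lesssim\big(\theta^{2/a'}+\theta^{-4}\Lambda^{-1}\big)A^2+\theta^{-4}\big(r^2\|g\|_\omega^2+\mathfrak e^2\big).
\]
Choose $\theta$ small and then $\Lambda$ large, so that the first term is absorbed. With \eqref{gD}, this is \eqref{key}.
\eproof

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{sec5}

For Theorem~\ref{thm2} we may assume $1<p<2$. Strong convexity and Korn's inequality give \eqref{coer} on every disc. Call a point $x$ \emph{$r$-good} if
\[
r^{p-2}\int_{B(x,4Kr)}|\nabla\mu|^p\le\varepsilon^p .
\]
Rescale Proposition~\ref{prop:plane} and let $N\to\infty$. We find that if $x$ is $r$-good and $u=0$ in $B(x,r)$, then $u=0$ in $B(x,2r)$.

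Suppose that $u=0$ in $B(x_0,2d)$, and that the closed $2d$-neighborhood of a segment $[x_0,x_0+v]$ lies in $\Omega$. By Vitali's lemma, the points of the $d$-neighborhood that are not $r$-good are covered by $O(r^{p-2})$ discs of radius $O(r)$. So the set of $y\in B(x_0,d)$ for which $[y,y+v]$ contains such a point has measure $O(r^{p-1})$. For every other $y$, we move along this segment in steps of length at most $r$ and conclude that $u=0$ near $y+v$. Since $p>1$, letting $r\to0$ shows that $u=0$ almost everywhere in $B(x_0+v,d)$. Any two points of $\Omega$ are joined by a polygonal path, so Theorem~\ref{thm2} follows.

For Theorem~\ref{thm3} we may assume $p<\infty$. Put $\kappa=4K$ and rescale $B_{\kappa R}$ to $B$. The rescaled coefficient satisfies $\|\nabla\mu\|_{L^p(B)}\le M_0R^{1-2/p}$. If $R_0$ is small, this is at most $\varepsilon$, and the oscillation of $\mu$ is small by Morrey's inequality. Since $\int\det\nabla v=0$ for $v\in H^1_0(B)$, we may replace $\mu$ by $\mu-\mu(0)$ in the last term of \eqref{energy}. This proves \eqref{coer}.

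We may assume $\|u\|_{L^2(B_2)}>0$. Let $\Theta=2\|u\|_{L^2(B)}/\|u\|_{L^2(B_2)}\ge2$, and apply \eqref{NN} with $\rho=r/R$ and $N=\lceil\max(N_0,\log_2\Theta)\rceil$. The first term on the right is absorbed, and we obtain
\begin{equation}\label{order}
\|u\|_{L^2(B_2)}\le\Theta^{\,C\log(2/\rho)}\|u\|_{L^2(B_\rho)} .
\end{equation}
Substituting the value of $\Theta$ and rearranging gives \eqref{3ball}. Applied along chains of discs, \eqref{3ball} shows that a nontrivial solution vanishes on no disc. So $\Theta$ is finite at every center, and \eqref{order} gives $\|u\|_{L^2(B_\rho)}\ge(\rho/2)^{C\log\Theta}\|u\|_{L^2(B_2)}$ for all $\rho\le1$. This bounds the vanishing order and completes the proof of Theorem~\ref{thm3}.
\eproof

\begin{thebibliography}{50}
\bibitem{AM} G. Alessandrini and A. Morassi, \emph{Strong unique continuation for the Lam\'e system of elasticity}, Comm. Partial Differential Equations \textbf{26} (2001), 1787--1810.
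\bibitem{BS1} M.Sh. Birman and M.Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Math. USSR-Sb. \textbf{2} (1967), 295--317.
\bibitem{BS2} M.Sh. Birman and M.Z. Solomyak, \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.
\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. \textbf{189} (2019), 101--144.
\bibitem{CR} R.R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.
\bibitem{CL} J.-M. Coron and P. Lissy, \emph{Local null controllability of the three-dimensional Navier--Stokes system with a distributed control having two vanishing components}, Invent. Math. \textbf{198} (2014), 833--880.
\bibitem{DLW1} B. Davey, C.-L. Lin and J.-N. Wang, \emph{Liouville-type theorem for the Lam\'e system with singular coefficients}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2619--2624.
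\bibitem{DLW2} B. Davey, C.-L. Lin and J.-N. Wang, \emph{Strong unique continuation for the Lam\'e system with less regular coefficients}, Math. Ann. \textbf{381} (2021), 1005--1029.
\bibitem{DR} B. Dehman and L. Robbiano, \emph{La propri\'et\'e du prolongement unique pour un syst\`eme elliptique: le syst\`eme de Lam\'e}, J. Math. Pures Appl. \textbf{72} (1993), 475--492.
\bibitem{Es} L. Escauriaza, \emph{Unique continuation for the system of elasticity in the plane}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2015--2018.
\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, Berlin, 1986.
\bibitem{KLW} H. Koch, C.-L. Lin and J.-N. Wang, \emph{Doubling inequalities for the Lam\'e system with rough coefficients}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5309--5318.
\bibitem{LNUW} C.-L. Lin, G. Nakamura, G. Uhlmann and J.-N. Wang, \emph{Quantitative strong unique continuation for the Lam\'e system with less regular coefficients}, Methods Appl. Anal. \textbf{18} (2011), 85--92.
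\bibitem{LNW} C.-L. Lin, G. Nakamura and J.-N. Wang, \emph{Optimal three-ball inequalities and quantitative uniqueness for the Lam\'e system with Lipschitz coefficients}, Duke Math. J. \textbf{155} (2010), 189--204.
\bibitem{LW} C.-L. Lin and J.-N. Wang, \emph{Strong unique continuation for the Lam\'e system with Lipschitz coefficients}, Math. Ann. \textbf{331} (2005), 611--629.
\bibitem{LTT} Y. Liu, T. Takahashi and M. Tucsnak, \emph{Single input controllability of a simplified fluid-structure interaction model}, ESAIM Control Optim. Calc. Var. \textbf{19} (2013), 20--42.
\bibitem{Ma} N. Mandache, \emph{On a counterexample concerning unique continuation for elliptic equations in divergence form}, Math. Phys. Anal. Geom. \textbf{1} (1998), 273--292.
\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974), 105--117.
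\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.
\bibitem{Wo} T.H. Wolff, \emph{A property of measures in $\R^N$ and an application to unique continuation}, Geom. Funct. Anal. \textbf{2} (1992), 225--284.
\end{thebibliography}
\end{document}
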